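\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\journal{}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{Sharp convergence criterion and blowup of a flow to Kazdan-Warner equation with sign-changing prescribed function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow
\begin{align*}
\frac{\partial e^u}{\partial t}=\Delta_g u+8\pi\left(\frac{he^u}{\int_\Sigma he^u{\rm d}\mu_g}-1\right)
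\end{align*}
on a closed Riemann surface of area one, where $h$ is positive somewhere and may change sign. Let $F=A+2\ln h$ and $L=\Delta_g\ln h+8\pi-2K$, where $A$ is the regular part of the Green function and $K$ is the Gaussian curvature. When $L$ has no zero on the critical set of $F$, we prove that the flow converges for all smooth initial data with $\int_\Sigma he^{u_0}{\rm d}\mu_g>0$ if and only if $L>0$ on that set, and we find the exact energy threshold for convergence. Every critical point $p$ with $L(p)<0$ is the blowup point of some solution, and every solution blowing up at $p$ satisfies $\max_\Sigma e^{u(t)}\sim6|L(p)|\,t\ln t$. Nondegenerate critical points with $L=0$ are treated by means of a second invariant. This sharpens the theorem of Sun and Zhu [Calc. Var. Partial Differential Equations 60 (2021)] and its extension by Li and Xu [ibid. 61 (2022)], which give convergence for suitably chosen initial data.
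\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected Riemann surface of area one with Gaussian curvature $K$, and let $h\in C^\infty(\Sigma)$ satisfy $\max_\Sigma h>0$. We drop the subscript $g$, and an integral without a measure is taken with respect to the area measure $\mu$. The Kazdan-Warner equation
\begin{align}\label{eq:kw}
-\Delta u=8\pi\left(\frac{he^u}{\int_\Sigma he^u}-1\right)
\end{align}
is the Euler-Lagrange equation of
\begin{align*}
J(u)=\int_\Sigma\left(\frac12\abs{\nabla u}^2+8\pi u\right)-8\pi\ln\int_\Sigma he^u,\qquad u\in\mathcal X:=\set{u\in C^\infty(\Sigma):\int_\Sigma he^u>0}.
\end{align*}
The Green function $G$ and its regular part $A$ are defined by
\begin{align*}
-\Delta G(\cdot,p)=8\pi(\delta_p-1),\quad\int_\Sigma G(\cdot,p)=0,\quad G(x,p)=-4\ln\dist(x,p)+A(p)+o(1)\ \text{ as }x\to p.
\end{align*}
On $\Sigma^+=\set{h>0}$ we put
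\begin{align*}
F=A+2\ln h,\qquad L=\Delta\ln h+8\pi-2K,\qquad E=-4\pi F-8\pi\ln\pi-8\pi.
\end{align*}
The sublevel sets of $E$ are compact. We write $C_0=\min E$.

Equation \eqref{eq:kw} goes back to Kazdan and Warner \cite{KW}, and on the round sphere it is the Nirenberg problem. For $h>0$, Ding, Jost, Li and Wang \cite{DJLW} found a solution when $L>0$ at the maximum points of $F$. Chen and Lin \cite{CL02,CL03} showed that the values of $L$ at the critical points of $F$ govern the bubbling solutions and the topological degree. The theorem of \cite{DJLW} was extended to $h\geq0$ by Yang and Zhu \cite{YZ}, and to sign-changing $h$ in \cite{SZ2,Zhu}.

This paper concerns the gradient flow
\begin{align}\label{eq:flow}
\frac{\partial e^u}{\partial t}=\Delta u+8\pi\left(\frac{he^u}{\int_\Sigma he^u}-1\right),\qquad u(\cdot,0)=u_0\in\mathcal X.
\end{align}
Flows of this type were studied by Cast\'eras \cite{Cas} for noncritical parameters and by Li and Zhu \cite{LZ} for the parameter $8\pi$. For $h\geq0$, Sun and Zhu \cite{SZ} proved that \eqref{eq:flow} has a global solution and that $J\geq C_0$ along a solution which blows up. They deduced that the flow converges for \emph{some} $u_0$ if $L>0$ at a maximum point of $F$. Li and Xu \cite{LX} allowed $h$ to change sign. Analogous results, again for suitably chosen data, are known for the sinh-Gordon flow \cite{FJM} and the Toda flow \cite{LSW}. For the critical $Q$-curvature flow in even dimensions, Bi and Li \cite{BL} computed the limit energy of a solution which blows up, and obtained convergence from arbitrary data under certain geometric conditions. For the Nirenberg flow on the round sphere with $h>0$, Struwe \cite{Str} described the motion of a concentrating solution.

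We determine, on an arbitrary surface and with no sign condition on $h$, where, how fast and at which energies \eqref{eq:flow} blows up. Set
\begin{align*}
q_p=\exp\left(-\tfrac12\left(G(\cdot,p)-A(p)\right)\right).
\end{align*}
At a critical point $p$ of $F$ with $L(p)=0$ we define
\begin{align}\label{eq:D}
D(p)=4\pi+4\lim_{s\searrow0}\left(\frac1{\pi h(p)}\int_{\set{q_p>s}}\frac h{q_p^2}-\frac1s\right).
\end{align}
The limit exists by Lemma \ref{lem:expansion}. A quantity of this kind appears in the elliptic theory of Chang, Chen and Lin \cite{CCL}. Let $\mathcal B$ be the set of critical points of $F$ with $L\leq0$, from which we remove the nondegenerate critical points with $L=0<D$. Put
\begin{align*}
C_*=\inf_{\mathcal B}E\in[C_0,+\infty].
\end{align*}

Our first result describes all solutions.

\begin{theorem}[Convergence or blowup]\label{thm:alternative}
For $u_0\in\mathcal X$, the solution of \eqref{eq:flow} is global and satisfies one of the following.
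\begin{enumerate}[(i)]
\item $u(t)$ converges in $C^\infty(\Sigma)$ to a solution of \eqref{eq:kw}.
\item $\max_\Sigma u(t)\to\infty$, and $e^{u(t)}\mu-\left(\int_\Sigma e^{u_0}\right)\delta_{a(t)}\rightharpoonup0$ for a curve $a(t)$ in $\Sigma^+$. The set $\Omega$ of limit points of $a(t)$ is a compact connected set of critical points of $F$. It meets $\mathcal B$, and $J(u(t))\to E(p)$ for every $p\in\Omega$.
\end{enumerate}
If (ii) holds with $\Omega=\set p$, we say that $u$ blows up at $p$. In this case
\begin{align}
\lim_{t\to\infty}\frac{\max_\Sigma e^{u(t)}}{t\ln t}&=-6L(p)&&\text{if }L(p)<0,\label{eq:rate1}\\
\lim_{t\to\infty}\frac{\max_\Sigma e^{u(t)}}{t}&=-6D(p)&&\text{if }L(p)=0\text{ and }p\text{ is nondegenerate}.\label{eq:rate2}
\end{align}
\end{theorem}

This leads to a criterion for convergence.

\begin{theorem}[Global convergence]\label{thm:convergence}
The flow \eqref{eq:flow} converges in $C^\infty(\Sigma)$ to a solution of \eqref{eq:kw} for every $u_0\in\mathcal X$ with $J(u_0)\leq C_*$. Moreover:
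\begin{enumerate}[(a)]
\item If $\mathcal B=\emptyset$, in particular if $L>0$ at all critical points of $F$, then it converges for every $u_0\in\mathcal X$.
\item If $L(p_0)>0$ or $L(p_0)=0<D(p_0)$ at some maximum point $p_0$ of $F$, then $\inf_{\mathcal X}J<C_0\leq C_*$.
\item If $\mathcal B$ contains no maximum point of $F$, then $C_*>C_0$.
\end{enumerate}
\end{theorem}

Next we show that blowup does occur.

\begin{theorem}[Blowup solutions]\label{thm:blowup}
Let $p$ be a critical point of $F$. Assume that $L(p)<0$, or that $p$ is nondegenerate and $L(p)=0>D(p)$. Then for every $\varepsilon>0$ there is $u_0\in\mathcal X$ with $J(u_0)<E(p)+\varepsilon$ whose solution blows up at $p$.

If $L(p)<0$ and $p$ is both an isolated critical point and a local maximum point of $F$, then the initial data whose solutions blow up at $p$ form an open subset of $\mathcal X$.
\end{theorem}

Theorems \ref{thm:convergence} and \ref{thm:blowup} immediately give the following.

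\begin{cor}[Sharp threshold]\label{cor:sharp}
Assume that every critical point of $F$ with $L=0$, if there is any, is nondegenerate and has $D\neq0$. Then
\begin{align*}
C_*=\inf\set{J(u_0):u_0\in\mathcal X\text{ and the solution of \eqref{eq:flow} does not converge}}.
\end{align*}
In particular, the flow converges for all $u_0\in\mathcal X$ if and only if $\mathcal B=\emptyset$.
\end{cor}

Finally, the flow produces solutions of \eqref{eq:kw} when the inequality of \cite{DJLW} is reversed.

\begin{theorem}[Existence]\label{thm:existence}
If $L<0$ at all critical points of $F$ and $\Sigma^+$ is not contractible, then \eqref{eq:kw} has a solution in $\mathcal X$.
\end{theorem}

\begin{rem}
The hypothesis of \cite[Theorem 1.3]{SZ} is equivalent to $L(p_0)>0$, so Theorem \ref{thm:convergence} contains that theorem. This hypothesis alone does not give convergence for all data, or even for a dense set of data. Indeed, on a flat torus $A$ is constant. Take $h>0$ with vanishing Hessian at its maximum point and with a lower nondegenerate local maximum where $\Delta\ln h<-8\pi$, and apply Theorem \ref{thm:blowup}.

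For an explicit sign-changing example, let $\Sigma=\mathbb R^2/(\tau\mathbb Z\times\tau^{-1}\mathbb Z)$ and $h=\cos(2\pi x_1/\tau)$. Then $L=8\pi-4\pi^2/\tau^2$ on the critical circle $\set{x_1=0}$. All solutions converge if $\tau^2>\pi/2$, and every point of the circle is a blowup point if $\tau^2<\pi/2$.
\end{rem}

\begin{rem}
In view of \cite{BL}, we claim no priority for statement (a) of Theorem \ref{thm:convergence} on its own when $h>0$. Our contribution is the exact threshold, the converse and the rates, for $h$ of arbitrary sign. We do not decide whether blowup occurs at degenerate critical points with $L=0$, or at points with $L=D=0$.

For $h>0$, Theorem \ref{thm:existence} follows from the degree formula of \cite{CL03}. For noncritical parameters the topology of $\Sigma^+$ was used in \cite{DLR}. The topological assumption cannot be dropped, since by \cite{KW} there is no solution when $h$ is a first spherical harmonic on the round sphere.
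\end{rem}

The proofs rest on the following approximate system for the center $a$ and the height $1/\lambda$ of a bubble:
\begin{align*}
\dot a\approx3\lambda\nabla F(a),\qquad\dot\lambda\approx6\left(L+\tfrac14\abs{\nabla F}^2\right)(a)\,\lambda^2\ln\frac1\lambda.
\end{align*}
The idea of such a shadow flow is taken from Struwe \cite{Str} and from Mayer's work on the scalar curvature flow \cite{May1,May2}. Mayer also builds bubbles from the Green function and controls errors by the dissipation. For pseudo-gradient flows of resonant Liouville equations, see \cite{AB}. Two choices keep the computation short. Our bubbles solve an exact equation on $\Sigma$, and their parameters are fixed by a condition which is linear in $e^u$, a variant of the conformal barycenter of Douady and Earle \cite{DE}.

Section \ref{sec:existence} recalls global existence. Section \ref{sec:expansion} introduces the bubbles and expands $J$ on them. In Section \ref{sec:blowup} we derive the shadow flow. Theorems \ref{thm:alternative} and \ref{thm:convergence} are proved in Section \ref{sec:convergence}, and Theorems \ref{thm:blowup} and \ref{thm:existence} in Section \ref{sec:solutions}.

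\section{Global existence}\label{sec:existence}

Global existence is known, see \cite{SZ,LX,LSW}. We include a short derivation of the a priori bounds, because we need them later.

If $u$ solves \eqref{eq:flow}, so does $u(\cdot,e^{-c}t)+c$ with initial value $u_0+c$. All our statements, including \eqref{eq:rate1} and \eqref{eq:rate2}, are invariant under this change. We therefore assume from now on that
\begin{align}\label{eq:mass}
\int_\Sigma e^u=\pi,
\end{align}
a condition preserved by the flow. For $u\in\mathcal X$ write $\bar u=\int_\Sigma u$ and
\begin{align*}
S(u)=\frac12\int_\Sigma\abs{\nabla u}^2+8\pi\bar u,\quad\alpha=\frac{8\pi}{\int_\Sigma he^u},\quad\xi=e^{-u}(\Delta u-8\pi)+\alpha h,\quad y=\int_\Sigma e^u\xi^2.
\end{align*}
Then $J'(u)v=-\int_\Sigma e^u\xi v$ and $\int_\Sigma e^u\xi=0$. The flow reads $\partial_tu=\xi$, and $\frac{\dif}{\dif t}J(u)=-y$.

The Trudinger-Moser inequality \cite{Fon} states that $S(u)\geq8\pi\ln\int_\Sigma e^u-C$. Hence $J$ is bounded below, and \eqref{eq:mass} together with $J(u)\leq\Lambda$ implies
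\begin{align}\label{eq:basic}
S(u)\leq C,\qquad C^{-1}\leq\alpha\leq C,
\end{align}
with $C$ depending on $\Lambda$.

\begin{lem}\label{lem:global}
For $u_0\in\mathcal X$, problem \eqref{eq:flow} has a unique global smooth solution. On bounded time intervals it depends continuously on $u_0$ in the $C^\infty$ topology. Moreover,
\begin{align}\label{eq:dissipation}
\int_0^\infty y\dif t\leq J(u_0)-\inf_{\mathcal X}J<\infty.
\end{align}
\end{lem}

\begin{proof}
Short time existence and uniqueness are standard. Consider a solution on $[0,T)$ with $T<\infty$. It satisfies \eqref{eq:basic} and
\begin{align}\label{eq:xi}
\partial_t\xi=e^{-u}\Delta\xi-\xi^2+\alpha h\xi+\dot\alpha h,\qquad\dot\alpha=-\frac{\alpha^2}{8\pi}\int_\Sigma he^u\xi.
\end{align}
Let $M=\max_\Sigma\xi\geq0$. Since $\int_\Sigma e^u\abs\xi=2\int_\Sigma e^u\xi^+\leq2\pi M$, the maximum principle gives $\dot M\leq-M^2+CM$ almost everywhere. Thus $\xi\leq C$ and $u\leq C_T$.

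By \eqref{eq:mass}, the set $\set{u\geq0}$ then has area at least $1/C_T$. The Poincar\'e inequality gives $-\bar u\leq C_T\norm{\nabla u}_{L^2}$, and $S(u)\leq C$ yields $\bar u\geq-C_T$. Also $\Delta u=e^u(\xi-\alpha h)+8\pi\leq C_T$, so
\begin{align*}
u(x)-\bar u=\frac1{8\pi}\int_\Sigma\left(G(\cdot,x)-\min G\right)(-\Delta u)\geq-C_T.
\end{align*}
Hence $u$ is bounded. The Krylov-Safonov and Schauder estimates now bound all derivatives of $u$, so the solution continues past $T$. These bounds are uniform for $u_0$ in compact subsets of $\mathcal X$, which together with uniqueness gives continuous dependence.
\end{proof}

\section{Expansion of the functional}\label{sec:expansion}

In this section we define the bubbles, expand $J$ on them, and prove two inequalities which are uniform in their parameters.

In a conformal coordinate with $g=e^\phi\abs{\dif z}^2$, the function $\gamma(z,\zeta)=G(z,\zeta)+4\ln\abs{z-\zeta}$ is smooth and symmetric, and $A(\zeta)=\gamma(\zeta,\zeta)+2\phi(\zeta)$. Therefore
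\begin{align}\label{eq:q}
q_\zeta(z)=\abs{z-\zeta}^2\exp\left(\phi(\zeta)-\tfrac12\gamma(z,\zeta)+\tfrac12\gamma(\zeta,\zeta)\right).
\end{align}
So $q_a(x)$ is smooth on $\Sigma\times\Sigma$ and comparable to $\dist(x,a)^2$.

Given $a$, center the coordinate at $a$ and scale it so that $\phi(0)=0$. Then $\gamma(z,0)-\gamma(0,0)=\operatorname{Re}(c_1z+c_2z^2)+2\pi\abs z^2+O(\abs z^3)$. Replacing $z$ by $ze^{-(c_1z+c_2z^2)/4}$ removes $c_1$ and $c_2$. In this \emph{adapted coordinate},
\begin{align}\label{eq:adapted}
q_a=\abs z^2-\pi\abs z^4+O(\abs z^5),\qquad\nabla\phi(0)=\tfrac12\nabla A(a),\qquad\Delta_{\mathbb R^2}\phi(0)=-2K(a).
\end{align}
It is defined on a disc $B=\set{\abs z<r_0}$, with radius and bounds independent of $a$.

For $\theta=(a,\lambda)\in\Sigma\times(0,1]$ write $q=q_a$, $r=\dist(\cdot,a)$, $\ell=-\ln\lambda$ and
\begin{align*}
U=U_\theta=\ln\frac\lambda{(\lambda+q)^2},\qquad\dif\nu=e^U\dif\mu,\qquad I(f)=\int_\Sigma f\dif\nu.
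\end{align*}
We denote the norm of $L^k(\nu)$ by $\norm\cdot_k$ and put $\norm v_\theta^2=\int_\Sigma\abs{\nabla v}^2+\norm v_2^2$. The estimates below are for small $\lambda$ and are uniform in $a$. Those involving $h$ are uniform for $a$ in a compact subset of $\Sigma^+$.

In the variable $x=z/\sqrt\lambda$, the measure $\nu$ tends to $\dif\nu_0=(1+\abs x^2)^{-2}\dif x$, the area measure of a round sphere of radius $1/2$. The first three eigenvalues of this sphere are $0$, $8$ and $24$. The eigenspace of $8$ is spanned by
\begin{align*}
X_0=\frac{\abs x^2-1}{\abs x^2+1},\qquad X_i=\frac{2x_i}{1+\abs x^2}\quad(i=1,2),\qquad\text{with }\int_{\mathbb R^2}X_jX_k\dif\nu_0=\frac\pi3\delta_{jk}.
\end{align*}
Direct integration gives
\begin{align}\label{eq:moments}
\nu\left(\set{r>R\sqrt\lambda}\right)\leq CR^{-2},\qquad\norm r_{4/3}\leq C\lambda^{1/2},\qquad\norm{r^2}_{4/3}\leq C\lambda^{3/4}.
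\end{align}

Let $e_1,e_2$ be a local orthonormal frame, taken from a fixed finite family. We arrange the adapted coordinate so that $\partial_{z_i}=e_i$ at $a$. Define the derivatives with respect to the parameters
\begin{align*}
Y_0=\lambda\partial_\lambda,\qquad Y_i=\tfrac12\sqrt\lambda\,e_i\ \text{ (acting on $a$)},\qquad Z_j=Y_jU.
\end{align*}
Throughout, $i\in\set{1,2}$ and $j\in\set{0,1,2}$.

\begin{lem}\label{lem:bubble}
Let $W=2\Delta q+16\pi q+8\pi\lambda$. Then
\begin{align}\label{eq:U}
-\Delta U+8\pi=We^U,\qquad-\Delta Z_j=(WZ_j+Y_jW)e^U.
\end{align}
The functions $Z_j$ and $Y_kZ_j$ are uniformly bounded, $\norm{\nabla Z_j}_{L^2}\leq C$, and $Y_jW=O(\sqrt\lambda)$. On $B$,
\begin{align}\label{eq:W}
W=8+8\pi\lambda-4\nabla A(a)\cdot z+O(\abs z^2),\qquad Z_j=X_j(z/\sqrt\lambda)+O(\sqrt\lambda).
\end{align}
Finally,
\begin{align}\label{eq:hessian}
\int_\Sigma Y_kZ_j\dif\nu=-\frac\pi3\delta_{jk}+O(\sqrt\lambda).
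\end{align}
\end{lem}

\begin{proof}
Away from $a$ we have $\Delta\ln q=-4\pi$, so $q\Delta q-\abs{\nabla q}^2=-4\pi q^2$ on $\Sigma$. Hence $-\Delta U=(2\lambda\Delta q-8\pi q^2)(\lambda+q)^{-2}$. This is the first equation in \eqref{eq:U}, and the second follows by differentiation.

Since $\abs{\nabla_aq}\leq C\sqrt q$, both $Y_j(\lambda+q)$ and $Y_kY_j(\lambda+q)$ are $O(\lambda+q)$. This bounds $Z_j$ and $Y_kZ_j$. Since $W$ is smooth in all variables, $Y_jW$ and $Y_kY_jW$ are $O(\sqrt\lambda)$. Testing the equation for $Z_j$ with $Z_j$ bounds $\norm{\nabla Z_j}_{L^2}$. The expansions \eqref{eq:W} follow from \eqref{eq:q} and \eqref{eq:adapted}.

Integrating the equation for $Z_j$ gives
\begin{align}\label{eq:WZ}
\int_\Sigma(WZ_j+Y_jW)\dif\nu=0.
\end{align}
Applying $Y_k$, we get $\int_\Sigma W(Y_kZ_j+Z_jZ_k)\dif\nu=O(\sqrt\lambda)$. Now \eqref{eq:hessian} follows from \eqref{eq:W} and \eqref{eq:moments}.
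\end{proof}

\begin{lem}\label{lem:expansion}
For fixed $f\in C^\infty(\Sigma)$,
\begin{align}\label{eq:I}
I(f)=\pi f(a)+O(\lambda\ell),\qquad Y_0I(f)=O(\lambda\ell),\qquad Y_iI(f)=\frac\pi2\sqrt\lambda\,e_if(a)+O(\lambda).
\end{align}
Let $\tilde L=L+\frac14\abs{\nabla F}^2$. There is a continuous function $\tilde D$ on $\Sigma^+$ such that, as $\lambda\to0$,
\begin{align}
J(U)&=E(a)+o(1),\label{eq:JU}\\
Y_0J(U)&=-2\pi\lambda\left(\tilde L(a)\ell+\tilde D(a)\right)+O(\lambda^{3/2}),\label{eq:Y0J}\\
Y_iJ(U)&=-2\pi\sqrt\lambda\,e_iF(a)+O(\lambda).\label{eq:YiJ}
\end{align}
At a critical point $p$ of $F$ with $L(p)=0$, the limit \eqref{eq:D} exists and $\tilde D(p)=D(p)$.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{The expansions of $I(f)$.}

By \eqref{eq:adapted}, for small $s$ the set $\set{q<s}$ differs from $\set{\abs z^2<s+\pi s^2}$ by a set of area $O(s^{5/2})$. So for all $s>0$,
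\begin{align*}
m_f(s):=\int_{\set{q<s}}f=\pi f(a)s+\frac\pi8\Lambda_fs^2\mathbf 1_{\set{s<1}}+n_f(s),\qquad\abs{n_f(s)}\leq C\min\set{s^{5/2},s},
\end{align*}
where $\Lambda_f=\Delta_{\mathbb R^2}(fe^\phi)(0)+8\pi f(a)$. By Fubini's theorem,
\begin{align*}
I(f)=\int_0^\infty\frac{2\lambda m_f(s)}{(\lambda+s)^3}\dif s=\pi f(a)+\int_0^\infty\frac{2\lambda\left(m_f(s)-\pi f(a)s\right)}{(\lambda+s)^3}\dif s.
\end{align*}
This gives the first estimate in \eqref{eq:I}. Applying $Y_0$ replaces the kernel by $2\lambda(s-2\lambda)(\lambda+s)^{-4}$. Since
\begin{align*}
\int_0^1\frac{(s-2\lambda)s^2}{(\lambda+s)^4}\dif s=\ell-\frac52+O(\lambda),\qquad\abs{\frac{s-2\lambda}{(\lambda+s)^4}-\frac1{s^3}}\leq\frac{C\lambda}{(\lambda+s)s^3},
\end{align*}
we obtain
\begin{align}\label{eq:Y0I}
Y_0I(f)=\frac\pi4\Lambda_f\lambda\left(\ell-\frac52\right)+2\lambda\int_0^\infty\frac{n_f(s)}{s^3}\dif s+O(\lambda^{3/2}).
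\end{align}

Next, \eqref{eq:q} gives $(\partial_{z_i}+\partial_{\zeta_i})q=q\left(\partial_i\phi(0)+O(\abs z)\right)$ at $\zeta=0$. As $2q/(\lambda+q)=1+Z_0$, it follows that
\begin{align*}
\partial_{\zeta_i}e^U=-\partial_{z_i}e^U-(1+Z_0)e^U\left(\partial_i\phi(0)+O(\abs z)\right)\quad\text{on }B.
\end{align*}
Multiply by $fe^\phi$ and integrate by parts. The boundary term and the integral over $\Sigma\setminus B$ are $O(\lambda)$. Hence
\begin{align*}
\partial_{\zeta_i}I(f)=\pi\partial_i(fe^\phi)(0)-\partial_i\phi(0)\left(I(f)+Y_0I(f)\right)+O(\sqrt\lambda)=\pi e_if(a)+O(\sqrt\lambda).
\end{align*}
This proves \eqref{eq:I}.

\textbf{Step 2.} \emph{The expansions of $J(U)=S(U)-8\pi\ln I(h)$.}

By \eqref{eq:U}, we have $\int_\Sigma W\dif\nu=8\pi$ and $S(U)=\frac12\int_\Sigma UW\dif\nu+4\pi\int_\Sigma U$. In the first integral write $U=\ell-2\ln(1+q/\lambda)$ and use $\int_{\mathbb R^2}\ln(1+\abs x^2)\dif\nu_0=\pi$. In the second use that $U+\ell\to G(\cdot,a)-A(a)$ in $L^1$. This gives
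\begin{align*}
S(U)=(4\pi\ell-8\pi)-4\pi(\ell+A(a))+o(1),
\end{align*}
and \eqref{eq:JU} follows.

By \eqref{eq:U} and \eqref{eq:WZ}, $Y_jS(U)=-\int_\Sigma Y_jW\dif\nu$. The value of $W$ at $a$ is $8+8\pi\lambda$ for every $a$, so \eqref{eq:W} implies $Y_iW=2\sqrt\lambda\left(e_iA(a)+O(r)\right)$. Thus
\begin{align*}
Y_0S(U)=-8\pi^2\lambda+O(\lambda^2\ell),\qquad Y_iS(U)=-2\pi\sqrt\lambda\,e_iA(a)+O(\lambda).
\end{align*}
Together with \eqref{eq:I}, this gives \eqref{eq:YiJ}. By \eqref{eq:adapted}, $\Lambda_h=h(a)\tilde L(a)$. So \eqref{eq:Y0I} gives \eqref{eq:Y0J} with
\begin{align*}
\tilde D(a)=4\pi-\frac52\tilde L(a)+\frac8{\pi h(a)}\int_0^\infty\frac{n_h(s)}{s^3}\dif s,
\end{align*}
which is continuous by dominated convergence. If $\tilde L(a)=0$, then as $s\to0$
\begin{align*}
\int_{\set{q>s}}\frac h{q^2}=-\frac{m_h(s)}{s^2}+2\int_s^\infty\frac{m_h(t)}{t^3}\dif t=\frac{\pi h(a)}s+2\int_0^\infty\frac{n_h(t)}{t^3}\dif t+o(1).
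\end{align*}
This proves the last assertion.
\end{proof}

\begin{lem}\label{lem:trudinger}
There are $c,C>0$, independent of $\theta$, such that for every nonconstant $v\in H^1(\Sigma)$ there is $c_v\in\mathbb R$ with
\begin{align*}
\int_\Sigma\exp\left(\frac{c(v-c_v)^2}{\norm{\nabla v}_{L^2}^2}\right)\dif\nu\leq C.
\end{align*}
Consequently, for $1\leq k<\infty$ we have $\norm v_k\leq C_k\norm v_\theta$, and $\norm{e^{\abs v}}_k\leq C_k$ if $\norm v_\theta\leq1$.
\end{lem}

\begin{proof}
Let $\norm{\nabla v}_{L^2}=1$. Extend $v|_B$ to the Riemann sphere by reflection in $\partial B$, which doubles its Dirichlet integral. The metric $\lambda(\lambda+\abs z^2)^{-2}\abs{\dif z}^2$ is round of radius $1/2$, and its area measure is comparable to $\nu$ on $B$. Trudinger's inequality on this sphere gives $\int_Be^{2c(v-c_v)^2}\dif\nu\leq C$ for some $c_v$.

Let $v_B$ be the $\mu$-average of $v$ on $B$. Since $e^U\geq\lambda/C$, Jensen's inequality gives $\lambda e^{2c(v_B-c_v)^2}\leq C$. If $c$ is small, the Trudinger and Poincar\'e inequalities on $\Sigma$ give $\int_\Sigma e^{2c(v-v_B)^2}\leq C$. As $e^U\leq C\lambda$ outside $B$, these two bounds yield $\int_{\Sigma\setminus B}e^{c(v-c_v)^2}\dif\nu\leq C$. The last assertions follow because $\abs{c_v}\leq C(\norm v_2+\norm{v-c_v}_2)\leq C\norm v_\theta$.
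\end{proof}

\begin{lem}\label{lem:coercive}
Let $Q(v,w)=\int_\Sigma\nabla v\cdot\nabla w-8\int_\Sigma vw\dif\nu$. For small $\lambda$ and all $v\in H^1(\Sigma)$,
\begin{align*}
Q(v,v)\geq c\norm v_\theta^2-C\left(\int_\Sigma v\dif\nu\right)^2-C\sum_j\left(\int_\Sigma vZ_j\dif\nu\right)^2.
\end{align*}
\end{lem}

\begin{proof}
Otherwise there are $\theta_n$ with $\lambda_n\to0$ and $v_n$ with $\norm{v_n}_{\theta_n}=1$ such that $Q(v_n,v_n)=1-9\norm{v_n}_2^2\leq o(1)$ and the four integrals tend to zero. A subsequence of $v_n(\sqrt{\lambda_n}x)$ converges weakly in $H^1_{loc}(\mathbb R^2)$ to some $v$. By \eqref{eq:moments} and $\norm{v_n}_4\leq C$, the integrals of $v_n$, $v_nZ_j$ and $v_n^2$ against $\nu$ pass to the limit. So $v$ is orthogonal to $1,X_0,X_1,X_2$ in $L^2(\nu_0)$, and
\begin{align*}
\int_{\mathbb R^2}v^2\dif\nu_0\geq\frac19,\qquad\int_{\mathbb R^2}\abs{\nabla v}^2\dif x\leq8\int_{\mathbb R^2}v^2\dif\nu_0.
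\end{align*}
A point has zero capacity, so $v$ is an $H^1$ function on the sphere. This is impossible, since the next eigenvalue is $24$.
\end{proof}

\section{Blowup analysis}\label{sec:blowup}

In this section we show that a concentrating solution is close to one bubble in the energy norm, and we derive the equations of motion of this bubble. For $u\in H^2(\Sigma)$ satisfying \eqref{eq:mass}, set
\begin{align*}
d(u)=\inf_{\theta=(a,\lambda)}\left(\lambda+\norm{u-U_\theta}_\theta\right),\qquad\Phi_u(\theta)=\int_\Sigma e^uU_\theta.
\end{align*}
The function $d$ is continuous, because $\norm v_\theta\leq C\norm v_{H^2}$ uniformly in $\theta$.

\begin{lem}\label{lem:parameters}
There is $\eta_0>0$ such that, if $d(u)<\eta_0$, then $\Phi_u$ has a unique maximum point $\theta(u)=(a(u),\lambda(u))$. It is a $C^1$ function of $u$, and at $\theta=\theta(u)$
\begin{align}\label{eq:orthogonal}
\int_\Sigma e^uZ_j=0,\qquad j=0,1,2.
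\end{align}
Put $\sigma(u)=\norm{u-U_{\theta(u)}}_{\theta(u)}$. If $\theta_n=(a_n,\lambda_n)$ and $\lambda_n+\norm{u_n-U_{\theta_n}}_{\theta_n}\to0$, then
\begin{align}\label{eq:close}
\lambda(u_n)/\lambda_n\to1,\qquad\dist(a(u_n),a_n)=o(\sqrt{\lambda_n}),\qquad\sigma(u_n)\to0.
\end{align}
In particular, $d(u)\leq\lambda(u)+\sigma(u)\to0$ as $d(u)\to0$.
\end{lem}

\begin{proof}
Since $U\leq\ln\lambda-2\ln q$, we have $\Phi_u\to-\infty$ as $\lambda\to0$, locally uniformly in $u$. So maximum points exist. It suffices to consider sequences $u_n,\theta_n$ as in the statement. Let $\theta_n'=(a_n',\lambda_n')$ be any maximum point of $\Phi_{u_n}$. By Lemma \ref{lem:trudinger},
\begin{align*}
-\pi\ln\lambda_n'\geq\Phi_{u_n}(\theta_n')\geq\Phi_{u_n}(\theta_n)\geq-\pi\ln\lambda_n-C,
\end{align*}
so $\lambda_n'\to0$. The inequality $(\sqrt s-\sqrt t)^2\leq s\ln(s/t)-s+t$ and \eqref{eq:I} give
\begin{align*}
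\int_\Sigma\left(e^{u_n/2}-e^{U_{\theta_n'}/2}\right)^2\leq\int_\Sigma e^{u_n}(u_n-U_{\theta_n'})+o(1)\leq\int_\Sigma e^{u_n}(u_n-U_{\theta_n})+o(1)=o(1).
\end{align*}
Hence $e^{U_{\theta_n'}}-e^{U_{\theta_n}}\to0$ in $L^1$. After rescaling by $\sqrt{\lambda_n}$ around $a_n$, the explicit form of the bubbles shows that $\lambda_n'/\lambda_n\to1$ and $\dist(a_n',a_n)=o(\sqrt{\lambda_n})$.

Use the coordinates $\left(\ln(\lambda/\lambda_n),2z(a)/\sqrt{\lambda_n}\right)$ near $\theta_n$. All maximum points lie in a ball of radius $o(1)$, on which the coordinate fields equal the $Y_j$ up to $o(1)$. On this ball $\norm{u_n-U_\theta}_\theta\to0$ uniformly, by the bounds on $Z_j$ and $\nabla Z_j$. So \eqref{eq:hessian} and Lemma \ref{lem:trudinger} show that the map $\theta\mapsto(Y_j\Phi_{u_n})_j$ has Jacobian matrix $-\frac\pi3\mathrm{Id}+o(1)$ there. It therefore has only one zero in the ball. This proves uniqueness and \eqref{eq:close}. Uniqueness implies that $\theta(u)$ is continuous, and the implicit function theorem shows that it is $C^1$.
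\end{proof}

\begin{lem}\label{lem:compactness}
Let $u_n\in\mathcal X$ satisfy \eqref{eq:mass}, $J(u_n)\leq\Lambda$ and $y(u_n)\to0$.
\begin{enumerate}[(i)]
\item If $\max_\Sigma u_n\leq C$, then a subsequence converges in $H^2(\Sigma)$ to a solution of \eqref{eq:kw} in $\mathcal X$.
\item If $\max_\Sigma u_n\to\infty$, then $d(u_n)\to0$, $\lambda(u_n)\max_\Sigma e^{u_n}\to1$, and $\liminf h(a(u_n))\geq c(\Lambda)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{eq:basic} and the equation
\begin{align}\label{eq:un}
-\Delta u_n+8\pi=\alpha_nhe^{u_n}-e^{u_n}\xi_n,\qquad\norm{e^{u_n/2}\xi_n}_{L^2}\to0.
\end{align}
In case (i), $u_n-\bar u_n$ is bounded in $H^2$, and then $\bar u_n$ is bounded by \eqref{eq:mass}. A subsequence converges uniformly, and hence in $H^2$ by \eqref{eq:un}. In case (ii) it suffices to argue along subsequences.

\textbf{Step 1.} \emph{The mass concentrates at one point of $\Sigma^+$.}

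We have $\bar u_n\leq\ln\pi$. If $\norm{\nabla u_n}_{L^2}$ were bounded, then $e^{u_n}$ would be bounded in every $L^k$ and $\Delta u_n$ in $L^{3/2}$, so $u_n\leq C$. Thus $\norm{\nabla u_n}_{L^2}\to\infty$.

Suppose two fixed disjoint closed discs each carry a fixed positive fraction of $e^{u_n}\mu$. The improved Trudinger-Moser inequality \cite{ChLi2} then gives, for every $\varepsilon>0$,
\begin{align*}
\ln\int_\Sigma e^{u_n}\leq\left(\frac1{32\pi}+\varepsilon\right)\int_\Sigma\abs{\nabla u_n}^2+\bar u_n+C_\varepsilon.
\end{align*}
This contradicts $S(u_n)\leq C$. Hence $e^{u_n}\mu\rightharpoonup\pi\delta_p$ for some $p$. By \eqref{eq:basic}, $h(p)\geq c(\Lambda)$ and $\alpha_n\to8/h(p)$.

\textbf{Step 2.} \emph{One bubble carries all the mass.}

Let $a_n$ be a maximum point of $u_n$ and $\lambda_n=e^{-u_n(a_n)}$. In the adapted coordinate at $a_n$, the functions $\tilde u_n(x)=u_n(\sqrt{\lambda_n}x)+\ln\lambda_n$ satisfy $\tilde u_n\leq\tilde u_n(0)=0$. Their Laplacians are bounded in $L^2_{loc}$, and the term coming from $\xi_n$ tends to zero in $L^2_{loc}$. By the Harnack inequality and elliptic estimates, $\tilde u_n$ converges locally uniformly to some $\tilde u$. In particular $a_n\to p$, and
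\begin{align*}
-\Delta_{\mathbb R^2}\tilde u=8e^{\tilde u},\qquad\int_{\mathbb R^2}e^{\tilde u}\dif x\leq\pi,\qquad\tilde u\leq\tilde u(0)=0.
\end{align*}
By the classification theorem of \cite{ChLi1}, the only such function is $\tilde u=-2\ln(1+\abs x^2)$, and its mass is $\pi$.

Let $\theta_n=(a_n,\lambda_n)$ and $w_n=u_n-U_{\theta_n}$. It follows that $w_n\to0$ uniformly on $\set{r\leq R\sqrt{\lambda_n}}$ for every $R$, and that $e^{u_n}-e^{U_{\theta_n}}\to0$ in $L^1$. Consequently
\begin{align}\label{eq:wn}
-\Delta w_n=\alpha_nhe^{u_n}-We^{U_{\theta_n}}-e^{u_n}\xi_n\to0\quad\text{in }L^1(\Sigma).
\end{align}

\textbf{Step 3.} \emph{Convergence in the energy norm.}

Put $\varepsilon_n=\norm{\Delta w_n}_{L^1}$. For $M>0$ let $v=\min\set{(\abs{w_n}-1)^+,M}$. Testing \eqref{eq:wn} with $\operatorname{sgn}(w_n)v$ gives $\norm{\nabla v}_{L^2}^2\leq M\varepsilon_n$. For large $n$, independently of $M$, the function $v$ vanishes on a set of $\nu$-measure at least one. So $\abs{c_v}\leq C\norm{\nabla v}_{L^2}$ in Lemma \ref{lem:trudinger}, and that lemma yields
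\begin{align*}
\nu\left(\set{\abs{w_n}\geq M+1}\right)\leq Ce^{-cM/\varepsilon_n}\qquad\text{for all }M>0.
\end{align*}
Thus, for every $k$, $\norm{e^{\abs{w_n}}}_k$ is bounded for large $n$. By Step 2 and \eqref{eq:moments}, $\norm{w_n}_k\to0$. Testing \eqref{eq:wn} with $w_n$ now gives
\begin{align*}
\int_\Sigma\abs{\nabla w_n}^2\leq C\int_\Sigma(1+e^{w_n})\abs{w_n}\dif\nu+\left(y(u_n)\int_\Sigma e^{w_n}w_n^2\dif\nu\right)^{1/2}\to0.
\end{align*}
So $\norm{w_n}_{\theta_n}\to0$, and \eqref{eq:close} completes the proof.
\end{proof}

The next lemma allows us to apply Lemma \ref{lem:compactness} along every sequence of times tending to infinity.

\begin{lem}\label{lem:decay}
Along the flow, $y(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
We claim that there are $\eta,C>0$ such that, whenever $y(t)\leq\eta$,
\begin{align}\label{eq:sobolev}
\left(\int_\Sigma e^{u(t)}v^4\right)^{1/2}\leq C\int_\Sigma\abs{\nabla v}^2\qquad\text{for all $v$ with }\int_\Sigma e^{u(t)}v=0.
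\end{align}
If not, the best constants tend to infinity along a sequence $u_n=u(t_n)$ as in (i) or (ii) of Lemma \ref{lem:compactness}. In case (i) this contradicts the Sobolev and Poincar\'e inequalities. In case (ii), Lemma \ref{lem:trudinger} gives
\begin{align*}
\int_\Sigma e^{u_n}(v-c_v)^4\leq\norm{e^{w_n}}_2\norm{v-c_v}_8^4\leq C\norm{\nabla v}_{L^2}^4.
\end{align*}
Also $\pi\abs{c_v}=\abs{\int_\Sigma e^{u_n}(v-c_v)}\leq C\norm{\nabla v}_{L^2}$, and we again have a contradiction.

By \eqref{eq:xi},
\begin{align*}
\dot y=-2\int_\Sigma\abs{\nabla\xi}^2-\int_\Sigma e^u\xi^3+2\alpha\int_\Sigma he^u\xi^2-\frac{\alpha^2}{4\pi}\left(\int_\Sigma he^u\xi\right)^2.
\end{align*}
When $y\leq\eta$, \eqref{eq:sobolev} gives $\int_\Sigma e^u\abs\xi^3\leq C\sqrt y\int_\Sigma\abs{\nabla\xi}^2$. After decreasing $\eta$, we get $\dot y\leq Cy$ whenever $y\leq\eta$. Given $0<\varepsilon<\eta/2$, use \eqref{eq:dissipation} to choose $t_1$ with $y(t_1)<\varepsilon$ and $C\int_{t_1}^\infty y\dif t<\varepsilon$. Then $y<2\varepsilon$ on $[t_1,\infty)$.
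\end{proof}

We come to the main estimate. From now on $a$, $\lambda$, $\ell$, $\sigma$ and $U$ refer to $\theta(u)$. Note that $y$ is not assumed to be small.

\begin{lem}[Shadow flow]\label{lem:shadow}
For every $h_0>0$ there are $\eta_1\in(0,\eta_0)$ and $c,C>0$ with the following property. At any time at which a solution satisfies $d(u)\leq\eta_1$ and $h(a)\geq h_0$, we have
\begin{gather}
\sigma+\sqrt\lambda\abs{\nabla F(a)}\leq C\left(\sqrt y+\lambda^{3/4}\right),\label{eq:sigma}\\
c\sigma^2-C\lambda\leq J(u)-J(U)\leq C(\sigma^2+\lambda),\label{eq:excess}\\
\abs{\dot\ell}+\abs{\dot a}/\sqrt\lambda\leq C\sqrt y,\label{eq:speed}\\
\dot\ell=-6\lambda\left(\tilde L(a)\ell+\tilde D(a)\right)+O\left(y+\sqrt{\lambda y}+\lambda^{5/4}\right),\label{eq:ell}\\
\dot a=3\lambda\nabla F(a)+O\left(\sqrt\lambda\,(\lambda+y)\right).\label{eq:a}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{lem:parameters}, $\lambda$ and $\sigma$ are as small as we wish. Put $w=u-U$ and $V=8\pi h/I(h)$, so that $J'(U)v=\int_\Sigma(W-V)v\dif\nu$. By \eqref{eq:W} and \eqref{eq:I}, $\abs{W-V}\leq C(\abs{\nabla F(a)}r+r^2+\lambda\ell)$. Hence \eqref{eq:moments} gives
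\begin{align}\label{eq:VW}
\norm{V-8}_{4/3}+\norm{W-8}_{4/3}\leq C\sqrt\lambda,\qquad\norm{W-V}_{4/3}\leq C\left(\sqrt\lambda\abs{\nabla F(a)}+\lambda^{3/4}\right).
\end{align}
Lemma \ref{lem:trudinger} gives $\norm{e^w-1}_k\leq C_k\sigma$ and $\norm{e^w-1-w}_k\leq C_k\sigma^2$.

\textbf{Step 1.} \emph{The energy.}

By \eqref{eq:mass}, \eqref{eq:orthogonal} and \eqref{eq:I},
\begin{align*}
\int_\Sigma(e^w-1)\dif\nu=\pi-I(1)=O(\lambda\ell),\qquad\int_\Sigma(e^w-1)Z_j\dif\nu=-Y_jI(1)=O(\lambda\ell).
\end{align*}
So $\int_\Sigma w\dif\nu$ and $\int_\Sigma wZ_j\dif\nu$ are $O(\lambda\ell+\sigma^2)$, and Lemma \ref{lem:coercive} yields
\begin{align}\label{eq:Qww}
Q(w,w)\geq c\sigma^2-C\lambda^2\ell^2.
\end{align}
Write $\int_\Sigma he^u=(1+\tau)I(h)$. Splitting $V=8+(V-8)$, we find
\begin{align*}
\tau=\frac1{8\pi}\int_\Sigma V(e^w-1)\dif\nu=O(\lambda\ell+\sqrt\lambda\,\sigma).
\end{align*}
Therefore
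\begin{align*}
J(u)-J(U)&=J'(U)w+\frac12\int_\Sigma\abs{\nabla w}^2-\int_\Sigma V(e^w-1-w)\dif\nu+8\pi\left(\tau-\ln(1+\tau)\right)\\
&=\frac12Q(w,w)+O\left(\sqrt\lambda\,\sigma+\sigma^3+\lambda\right).
\end{align*}
With \eqref{eq:Qww}, this proves \eqref{eq:excess}.

\textbf{Step 2.} \emph{The first variation.}

For $v\in H^1(\Sigma)$ we have $\abs{J'(u)v}=\abs{\int_\Sigma e^u\xi v}\leq C\sqrt y\norm v_8$. On the other hand, \eqref{eq:U} gives the identity
\begin{align}\label{eq:variation}
J'(u)v=J'(U)v+Q(w,v)+\frac\tau{1+\tau}\int_\Sigma Ve^wv\dif\nu-\int_\Sigma\left[V(e^w-1-w)+(V-8)w\right]v\dif\nu.
\end{align}
By H\"older's inequality, the last integral is $O\left((\sigma^2+\sqrt\lambda\,\sigma)\norm v_8\right)$. Taking $v=w$ and using \eqref{eq:VW} and \eqref{eq:Qww}, we get
\begin{align}\label{eq:sigma0}
\sigma\leq C\left(\sqrt y+\sqrt\lambda\abs{\nabla F(a)}+\lambda^{3/4}\right).
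\end{align}
Now take $v=Z_j$. By \eqref{eq:U} and \eqref{eq:orthogonal},
\begin{gather*}
Q(w,Z_j)=\int_\Sigma w\left((W-8)Z_j+Y_jW\right)\dif\nu=O(\sqrt\lambda\,\sigma),\\
\int_\Sigma Ve^wZ_j\dif\nu=\int_\Sigma(V-8)e^wZ_j\dif\nu=O(\sqrt\lambda).
\end{gather*}
So \eqref{eq:variation} becomes
\begin{align}\label{eq:JZ}
J'(u)Z_j=Y_jJ(U)+O\left(\sigma^2+\sqrt\lambda\,\sigma+\lambda^{3/2}\ell\right).
\end{align}
With \eqref{eq:YiJ}, this gives $\sqrt\lambda\abs{\nabla F(a)}\leq C(\sqrt y+\lambda+\sigma^2+\sqrt\lambda\,\sigma)$. Combining this with \eqref{eq:sigma0} and absorbing the small terms proves \eqref{eq:sigma}.

\textbf{Step 3.} \emph{The motion of the parameters.}

Write $\dot\theta=\sum_k\dot\theta^kY_k$, so that $\dot\theta^0=-\dot\ell$ and $\dot\theta^i=2\langle\dot a,e_i\rangle/\sqrt\lambda$. Differentiating \eqref{eq:orthogonal} in time gives
\begin{align*}
\sum_k\dot\theta^k\int_\Sigma e^uY_kZ_j=-\int_\Sigma e^u\xi Z_j=J'(u)Z_j.
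\end{align*}
By \eqref{eq:hessian}, the matrix on the left is $-\frac\pi3\mathrm{Id}+O(\sqrt\lambda+\sigma)$. The right side is $O(\sqrt y)$, which proves \eqref{eq:speed}. Inserting \eqref{eq:speed}, \eqref{eq:JZ} and \eqref{eq:sigma}, we obtain
\begin{align*}
\frac\pi3\dot\theta^j=-Y_jJ(U)+O\left(y+\sqrt{\lambda y}+\lambda^{5/4}\right).
\end{align*}
Now \eqref{eq:ell} and \eqref{eq:a} follow from \eqref{eq:Y0J} and \eqref{eq:YiJ}.
\end{proof}

We record the form of these equations near a critical point $p$ of $F$. Identify $a$ with its normal coordinates at $p$. By \eqref{eq:ell},
\begin{align}\label{eq:logell}
\dot\ell/\ell=-6L(p)\lambda+O\left(\lambda\abs a+(\lambda+y)/\ell\right).
\end{align}
Fix an integer $N\geq1$ and put
\begin{align*}
b=\ell^Na,\qquad H=3\nabla^2F(p)-6NL(p)\,\mathrm{Id}.
\end{align*}
Since $\ell^{N+1}\sqrt\lambda$ is bounded, \eqref{eq:a} and \eqref{eq:logell} give
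\begin{align}\label{eq:b}
\dot b=\lambda Hb+O\left(\lambda\abs a\abs b+(\lambda+y)\frac{1+\abs b}\ell\right).
\end{align}

\section{Global convergence}\label{sec:convergence}

\begin{proof}[Proof of Theorem \ref{thm:alternative}]
We proceed in five steps.

\textbf{Step 1.} \emph{If $\liminf_{t\to\infty}\max_\Sigma u(t)<\infty$, then (i) holds.}

By Lemmas \ref{lem:compactness} and \ref{lem:decay}, $u(t_n)$ converges in $H^2$ to a solution $u_\infty\in\mathcal X$ for some $t_n\to\infty$. Near $u_\infty$, the gradient $u\mapsto-e^u\xi$ of $J$ is an analytic map from $H^2$ to $L^2$, and its derivative is Fredholm of index zero. The \L ojasiewicz-Simon inequality (\cite{Sim,FM}, used as in \cite[Section 5]{SZ}) gives $\rho>0$ and $\beta\in[1/2,1)$ such that
\begin{align*}
\abs{J(u)-J(u_\infty)}^\beta\leq C\norm{e^u\xi}_{L^2}\qquad\text{if }\norm{u-u_\infty}_{H^2}\leq\rho.
\end{align*}
We may assume $J(u(t))>J(u_\infty)$ for all $t$, since otherwise the solution is eventually stationary. As long as $u(t)$ lies in this ball, the last inequality and elliptic estimates give
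\begin{align*}
\norm{\partial_tu}_{L^2}\leq-C\frac{\dif}{\dif t}\left(J(u)-J(u_\infty)\right)^{1-\beta},\qquad\norm{u-u_\infty}_{H^2}\leq C\left(\norm{u-u_\infty}_{L^2}+\sqrt y\right).
\end{align*}
Integrate the first inequality from $t_n$, and use $y\to0$ in the second. Up to the first exit time after $t_n$, the norm $\norm{u(t)-u_\infty}_{H^2}$ is then bounded by a quantity which tends to zero as $n\to\infty$. So for large $n$ there is no exit, and $u(t)\to u_\infty$ in $H^2$. Parabolic estimates improve this to convergence in $C^\infty$.

\textbf{Step 2.} \emph{Otherwise $a(t)$ approaches the critical set of $F$.}

Assume from now on that $\max_\Sigma u(t)\to\infty$. By Lemmas \ref{lem:parameters}, \ref{lem:compactness} and \ref{lem:decay},
\begin{align}\label{eq:height}
\lambda+\sigma\to0,\qquad\lambda\max_\Sigma e^u\to1,\qquad\liminf_{t\to\infty}h(a(t))>0.
\end{align}
So $e^u\mu-\pi\delta_a\rightharpoonup0$, and Lemma \ref{lem:shadow} applies for all $t\geq t_0$ if $t_0$ is large. The limit set $\Omega\subset\Sigma^+$ is compact and connected. By \eqref{eq:JU} and \eqref{eq:excess}, $E=\lim_{t\to\infty}J(u(t))$ on $\Omega$.

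Let $s(t)=\int_{t_0}^t\lambda\dif t'$. By \eqref{eq:ell}, $\dot\ell/\ell\leq C(\lambda+y)$. Since $\ell\to\infty$ and $y$ is integrable, $s(t)\to\infty$.

Suppose $\abs{\nabla F(a(t_n))}\geq2\varepsilon>0$ for some $t_n\to\infty$. By \eqref{eq:a}, $\abs{\dot a}\leq C(\lambda+y)$. So for large $n$ we have $\abs{\nabla F(a)}\geq\varepsilon$ on an interval $[t_n,t_n']$ with $s(t_n')-s(t_n)=c\varepsilon$. On this interval \eqref{eq:sigma} gives $\varepsilon^2\lambda\leq Cy$. Hence $\int_{t_n}^\infty y\dif t\geq c\varepsilon^3$, contrary to \eqref{eq:dissipation}. Thus $\nabla F=0$ on $\Omega$.

\textbf{Step 3.} \emph{Proof of \eqref{eq:rate1}.}

Let $\Omega=\set p$ with $L(p)<0$. By \eqref{eq:ell}, $\dot\ell=(-6L(p)+o(1))\lambda\ell+f$, where $f=O(y)$ is integrable. The function $\hat\ell=\ell+\int_t^\infty f\dif t'$ satisfies $\hat\ell=\ell+o(1)$, and therefore
\begin{align*}
\frac{\dif}{\dif t}\frac{e^{\hat\ell}}{\hat\ell}=-6L(p)+o(1).
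\end{align*}
So $e^\ell/\ell\sim-6L(p)t$, and in particular $\ell\sim\ln t$. With \eqref{eq:height}, this gives \eqref{eq:rate1}.

\textbf{Step 4.} \emph{Proof of \eqref{eq:rate2}.}

Let $\Omega=\set p$, where $p$ is nondegenerate and $L(p)=0$. We first show that $b=\ell a\to0$. In the time variable $s$, equation \eqref{eq:b} with $N=1$ reads
\begin{align*}
\frac{\dif b}{\dif s}=Hb+f_1+f_2,\qquad\abs{f_1}\leq o(1)(1+\abs b),\qquad\int^\infty\abs{f_2}\dif s<\infty.
\end{align*}
The matrix $H$ is symmetric, and its eigenvalues have modulus at least some $\kappa>0$. By \eqref{eq:logell}, $\ln\ell=o(s)$, so $\abs b\leq e^{o(s)}$. We may thus integrate forward on the negative eigenspace and backward from infinity on the positive one. For $s\geq s_0$ this gives
\begin{align}\label{eq:duhamel}
\abs{b(s)}\leq e^{-\kappa(s-s_0)}\abs{b(s_0)}+\int_{s_0}^\infty e^{-\kappa\abs{s-s'}}\left(\abs{f_1}+\abs{f_2}\right)\dif s'.
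\end{align}
Fix $s_0$ so that $\abs{f_1}\leq\frac\kappa8(1+\abs b)$ for $s\geq s_0$. For $0<\varepsilon<\kappa/2$, the number $M_\varepsilon=\sup_{s\geq s_0}e^{-\varepsilon(s-s_0)}\abs{b(s)}$ is finite. By \eqref{eq:duhamel}, $M_\varepsilon\leq C+M_\varepsilon/2$ with $C$ independent of $\varepsilon$. So $b$ is bounded. Then $f_1\to0$, and \eqref{eq:duhamel} gives $b\to0$.

It follows that $\tilde L(a)\ell=O(\abs b)\to0$. Put $\omega(t)=\left(\int_t^\infty y\dif t'\right)^{1/2}$, which is positive and tends to zero. Then
\begin{align*}
\sqrt{\lambda y}\leq\omega\lambda+y/\omega=\omega\lambda-2\dot\omega.
\end{align*}
So \eqref{eq:ell} takes the form $\dot\ell=(-6D(p)+o(1))\lambda+f$ with $f$ integrable. With $\hat\ell$ as in Step 3, we get $\frac{\dif}{\dif t}e^{\hat\ell}=-6D(p)+o(1)$. This proves \eqref{eq:rate2}, and it shows that $D(p)\leq0$.

\textbf{Step 5.} \emph{$\Omega$ meets $\mathcal B$.}

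If $L>0$ on $\Omega$, then \eqref{eq:ell} gives $\dot\ell\leq Cy$ for large $t$. So $\ell$ is bounded, which is false. Hence $L(p)\leq0$ for some $p\in\Omega$. If $p\notin\mathcal B$, then $p$ is nondegenerate and $L(p)=0<D(p)$. Since $\Omega$ is a connected set of critical points, $\Omega=\set p$. This contradicts Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
A solution which does not converge is not stationary. By Theorem \ref{thm:alternative}, it satisfies
\begin{align*}
J(u_0)>\lim_{t\to\infty}J(u(t))=E(p)\geq C_*
\end{align*}
for some $p\in\mathcal B$. This proves the first assertion and (a).

In case (b), \eqref{eq:Y0J} shows that $\lambda\mapsto J(U_{(p_0,\lambda)})$ is strictly decreasing for small $\lambda$. By \eqref{eq:JU}, its limit at $\lambda=0$ is $C_0$, so $\inf_{\mathcal X}J<C_0$.

For (c), note that $\mathcal B$ is closed in $\Sigma^+$, since the points removed in its definition are isolated critical points. So $C_*$ is attained if it is finite, and (c) follows.
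\end{proof}

\section{Blowup solutions}\label{sec:solutions}

In this section we prove Theorems \ref{thm:blowup} and \ref{thm:existence}. We use the normalized bubbles
\begin{align*}
\hat U_\theta=U_\theta+\ln\frac\pi{I(1)}=U_\theta+O(\lambda\ell),
\end{align*}
which satisfy \eqref{eq:mass}, and the following observation. Suppose that a solution satisfies $d(u)\leq\eta_1$ and
\begin{align}\label{eq:growth}
\frac{\dif}{\dif t}\psi(\ell)\geq c\lambda-Cy\qquad\text{for all }t\geq0,
\end{align}
where $\psi(\ell)=\ell$ or $\psi(\ell)=\ln\ell$. Then $\psi(\ell)+C\int_0^ty\dif t'$ increases at rate at least $ce^{-\ell}$, so it is unbounded and $\lambda\to0$. Since $\lambda(u)$ is positive and continuous on $\set{d<\eta_0}$, the solution does not converge. Hence it satisfies (ii) of Theorem \ref{thm:alternative}.

\begin{lem}\label{lem:trap}
Let $\mathcal O$ be an open set with compact closure in $\Sigma^+$, and let $\Lambda\in\mathbb R$. Assume that $E>\Lambda$ on $\partial\mathcal O$ and that $L<0$ at all critical points of $F$ in $\overline{\mathcal O}$. Then there is $\eta>0$ with the following property. If $J(u_0)\leq\Lambda$, $d(u_0)<\eta$ and $a(u_0)\in\mathcal O$, then $d(u(t))<\eta_0$ and $a(t)\in\mathcal O$ for all $t\geq0$, and the solution does not converge.
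\end{lem}

\begin{proof}
There is $\kappa>0$ such that at each point of $\overline{\mathcal O}$ either $\tilde L\leq-\kappa$ or $\abs{\nabla F}\geq\kappa$. Apply Lemma \ref{lem:shadow} with $h_0=\min_{\overline{\mathcal O}}h$. After decreasing $\eta_1$, we have
\begin{align}\label{eq:trap}
\dot\ell/\ell\geq c\lambda-Cy\qquad\text{whenever }d(u)\leq\eta_1\text{ and }a\in\overline{\mathcal O}.
\end{align}
In the first case this follows from \eqref{eq:ell}. In the second, \eqref{eq:sigma} gives $\lambda\leq Cy$, while $\abs{\dot\ell}/\ell\leq C(\lambda+y)$.

Let $[0,T)$ be the maximal interval on which $d(u)<\eta_1$ and $a\in\mathcal O$. Below, $o(1)$ tends to zero as $\eta\to0$, uniformly on $[0,T)$. By \eqref{eq:trap} and \eqref{eq:dissipation}, $\ell(t)\geq c\,\ell(0)$, so $\lambda=o(1)$.

Put $P=J(u)-J(U)$. By \eqref{eq:excess} and \eqref{eq:sigma}, $P\leq C(y+\lambda)$. Since $Y_jJ(U)=O(\sqrt\lambda)$, estimate \eqref{eq:speed} gives
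\begin{align*}
\dot P\leq-y+C\sqrt{\lambda y}\leq-\frac y2+C\lambda\leq-cP+C\lambda.
\end{align*}
As $P(0)=o(1)$, we get $P\leq o(1)$. Then \eqref{eq:excess} and \eqref{eq:JU} show that $d(u)\leq\lambda+\sigma=o(1)$ and $E(a)\leq\Lambda+o(1)$. Hence $T=\infty$ if $\eta$ is small. Finally, \eqref{eq:trap} is of the form \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We use a shooting argument of Wa\.zewski type. By the assumption on $p$, we can fix $N\geq2$ such that the matrix $H$ in \eqref{eq:b} is invertible. Let $\mathbb E_+$ and $\mathbb E_-$ be its positive and negative spectral subspaces, and write $b=b_++b_-$ accordingly. Let $\mathbb B$ be the closed unit ball of $\mathbb E_+$.

For small $\lambda_0=e^{-\ell_0}$ and $x\in\mathbb B$, consider the solution with initial value $\hat U_{(\ell_0^{-N}x,\lambda_0)}$. In Steps 1 and 2, $o(1)$ tends to zero as $\lambda_0\to0$, uniformly in $x$ and $t$. By \eqref{eq:JU} and \eqref{eq:close},
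\begin{align*}
J(u(0))=E(p)+o(1),\qquad d(u(0))=o(1),\qquad\ell(0)=\ell_0+o(1),\qquad b(0)=x+o(1).
\end{align*}
Take $\eta_1$ from Lemma \ref{lem:shadow} with $h_0=h(p)/2$. Let $[0,T^*(x))$ be the maximal interval on which
\begin{align}\label{eq:bootstrap}
d(u)<\eta_1,\qquad\ell>\ell_0-1,\qquad\abs b<2.
\end{align}

\textbf{Step 1.} \emph{If $T^*(x)<\infty$, then $\abs{b_+}>1$ shortly before $T^*(x)$.}

On $[0,T^*(x))$ we have $\abs a\leq2\ell^{-2}$. So $\tilde L(a)\ell+\tilde D(a)=L(p)\ell+\tilde D(p)+o(1)\leq-c$. By \eqref{eq:ell} and \eqref{eq:b},
\begin{align}\label{eq:shoot}
\dot\ell\geq c\lambda-Cy,\qquad\dot b=\lambda Hb+o(1)(\lambda+y).
\end{align}
Let $\Gamma(t)=\int_0^ty\dif t'=J(u(0))-J(u(t))$. By \eqref{eq:excess} and \eqref{eq:JU},
\begin{align*}
\Gamma+c\sigma^2\leq J(u(0))-J(U)+C\lambda=o(1).
\end{align*}
Hence $d(u)=o(1)$ and $\ell\geq\ell_0-o(1)$. So only the last condition in \eqref{eq:bootstrap} can fail at $T^*(x)$. Moreover, \eqref{eq:shoot} gives
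\begin{align}\label{eq:transversal}
\frac{\dif}{\dif t}\left(\Gamma\pm\abs{b_\pm}^2\right)\geq y+c\lambda\abs{b_\pm}^2-o(1)(\lambda+y)>0\qquad\text{whenever }\abs{b_\pm}\geq\frac14.
\end{align}
Since $b_-(0)=o(1)$, the lower sign yields $\abs{b_-}^2\leq\frac1{16}+o(1)$. The claim follows.

\textbf{Step 2.} \emph{$T^*(x)=\infty$ for some $x\in\mathbb B$.}

If $\mathbb E_+=\set0$, this follows from Step 1. Otherwise, suppose that $T^*(x)<\infty$ for all $x$. By Step 1,
\begin{align*}
T(x)=\min\set{t\geq0:\Gamma+\abs{b_+}^2\geq\tfrac12}
\end{align*}
is well defined and smaller than $T^*(x)$. At time $T(x)$ we have $\abs{b_+}\geq1/2$, so $\Gamma+\abs{b_+}^2$ has positive derivative there by \eqref{eq:transversal}. Together with continuous dependence on the initial value, this shows that $T$ is continuous on $\mathbb B$. Also $T=0$ on $\partial\mathbb B$.

Thus $x\mapsto b_+(T(x))$ is a continuous map from $\mathbb B$ to $\mathbb E_+\setminus\set0$ which equals $x+o(1)$ on $\partial\mathbb B$. This is impossible by the Brouwer degree.

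For an $x$ with $T^*(x)=\infty$, \eqref{eq:shoot} gives \eqref{eq:growth}. So the solution does not converge and $\ell\to\infty$. Since $\abs a\leq2\ell^{-N}$, it blows up at $p$. Its initial energy is $E(p)+o(1)$, which proves the first assertion.

\textbf{Step 3.} \emph{Openness.}

Let $p$ be an isolated critical point and a local maximum point of $F$, with $L(p)<0$. Choose a small disc $\mathcal O$ around $p$ and a number $\Lambda$ such that $p$ is the only critical point in $\overline{\mathcal O}$ and $E(p)<\Lambda<\min_{\partial\mathcal O}E$. Let $\eta$ be given by Lemma \ref{lem:trap}. If $u$ blows up at $p$, then at some time $J(u)<\Lambda$, $d(u)<\eta$ and $a\in\mathcal O$. By Lemma \ref{lem:global}, the same holds for all nearby initial data. By Lemma \ref{lem:trap} and Theorem \ref{thm:alternative}, their solutions satisfy (ii) with $\Omega\subset\overline{\mathcal O}$. Hence $\Omega=\set p$.
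\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Suppose that \eqref{eq:kw} has no solution in $\mathcal X$. Then every solution of the flow satisfies (ii) of Theorem \ref{thm:alternative}. For each $\Lambda$, Lemma \ref{lem:trap} applies to $\mathcal O_\Lambda=\set{E<\Lambda+1}$ and provides a number $\eta(\Lambda)$.

Since $\Sigma^+$ is not contractible, there are $k\geq0$ and a continuous map $f:\mathbb S^k\to\Sigma^+$ which is not homotopic to a constant. Fix $\Lambda>\max(E\circ f)$, and put $u_0^x=\hat U_{(f(x),\lambda_0)}$ for $x\in\mathbb S^k$. If $\lambda_0$ is small, Lemma \ref{lem:trap} applies to all these data. So the maps
\begin{align*}
f_t:\mathbb S^k\to\Sigma^+,\qquad f_t(x)=a(u^x(t)),
\end{align*}
are defined for all $t\geq0$ and are jointly continuous in $(x,t)$. By \eqref{eq:close}, $f_0$ is uniformly close to $f$. Hence every $f_t$ is homotopic to $f$.

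Fix $v\in\mathcal X$ satisfying \eqref{eq:mass}, and extend the family of initial data to the closed unit ball by
\begin{align*}
u_0^{sx}=\ln\left(se^{u_0^x}+(1-s)e^v\right),\qquad0\leq s\leq1,\quad x\in\mathbb S^k.
\end{align*}
This is a continuous family in $\mathcal X$ satisfying \eqref{eq:mass}. Let $\Lambda'$ be the maximum of $J$ on it.

For each $x$ in the ball, Theorem \ref{thm:alternative} and \eqref{eq:height} give a time at which $d(u^x)<\eta(\Lambda')$ and $a(u^x)\in\mathcal O_{\Lambda'}$. The same holds at that time for all points near $x$. By Lemma \ref{lem:trap}, the centers of these solutions are defined and lie in $\Sigma^+$ at all later times. By compactness, there is $T$ such that $x\mapsto a(u^x(T))$ is a continuous map from the whole ball to $\Sigma^+$. It extends $f_T$, so $f$ is homotopic to a constant. This contradiction proves the theorem.
\end{proof}

\end{document}
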